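\documentclass{article}

\usepackage{amsfonts,amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\def\R{{\mathbb R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Two-dimensional Schr\"odinger operators with multidimensional
$L_2$-kernel via one complex polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In this note we give a direct proof of the theorem of Taimanov and
Tsarev \cite{TT1} on an operator $L=-\Delta+u(x,y)$ whose smooth
rational potential decays as $1/r^6$, where $r^2=x^2+y^2$, and whose
$L_2$-kernel contains two independent rational functions decaying as
$1/r^2$. We express the potential and both eigenfunctions through one
polynomial in $z=x+iy$. The equation $L\psi=0$ then follows from two
differentiations. The degree of the polynomial plays no role in this
computation, so we also obtain the arbitrarily fast power decay
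conjectured in \cite{TT1}.

The proof in \cite{TT1,TT2} applies two Moutard transformations to
$-\Delta$, passing through singular potentials. It rests on a
permutability lemma, a quadrature and a suitable choice of the
integration constant. None of these is needed here. Complex formulas
for this potential and its eigenfunctions, with a visibly positive
denominator, already appear in \cite{TT2,TT3}, where they are still
derived from the Moutard transformation.

The solutions (\ref{family}) that we use are classical in other
subjects. Up to a constant factor, they are two coordinate functions
of a holomorphic map to the round sphere, and such functions are known
to solve the Schr\"odinger equation associated with the map \cite{MR}.
They also solve the linearized Liouville equation. For
$P=z^n-c$ and $C=1$, del Pino, Esposito and Musso \cite{DEM} obtain
them by differentiating Liouville's formula with respect to a
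parameter, and go on to find all bounded solutions. After an affine
change of $z$ their family contains Example~1 below. Conformal maps
were also used to study square-summable zero-energy states for
potentials of fish-eye type \cite{M}. Our contribution is to recognize
the examples of \cite{TT1} as members of the family (\ref{family}) and
to reduce their verification to the single line (\ref{key}). The proof
uses no result of the papers cited.

We write $\partial=\frac12(\partial_x-i\partial_y)$ and
$\bar\partial=\frac12(\partial_x+i\partial_y)$, so that
$\Delta=4\bar\partial\partial$. A function $f$ \emph{decays as}
$1/r^k$ if $r^k\max_{|z|=r}|f|$ has a finite nonzero limit as
$r\to\infty$. For bounded $u$ the operator $L$ has the usual domain
$\{f\in L_2(\R^2):\Delta f\in L_2(\R^2)\}$.

{\sc The construction.} For a complex polynomial $P(z)=az^n+\dots$ of
degree $n\ge2$ and a constant $C>0$ put
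\begin{equation}
\label{family}
W=C+|P|^2,\qquad u=-\frac{8C|P'|^2}{W^2},\qquad \psi=\frac{P}{W}.
\end{equation}

\begin{lemma}
The functions $u$, $\re\psi$ and $\im\psi$ are smooth and rational in
$x,y$. The first decays as $1/r^{2n+2}$. The other two decay as
$1/r^n$ and are linearly independent elements of the $L_2$-kernel of
$L=-\Delta+u$.
\end{lemma}

{\sc Proof.} Since $\partial W=P'\overline{P}$,
$\bar\partial W=P\overline{P'}$ and $\bar\partial P'=0$, we have
\begin{equation}
\label{key}
\partial\psi=\frac{P'(W-|P|^2)}{W^2}=\frac{CP'}{W^2},
\qquad
\Delta\psi=-\frac{8CP'\cdot P\overline{P'}}{W^3}=u\psi .
\end{equation}
The potential is real, so $\re\psi$ and $\im\psi$ satisfy the same
equation.

All three functions are smooth and rational because $W$ is a positive
polynomial in $x,y$. For $z=re^{i\varphi}$ and $r\to\infty$, the
leading terms in (\ref{family}) give
$$
r^{2n+2}u\to-\frac{8Cn^2}{|a|^2},\qquad
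r^n\psi\to\frac{e^{i(n\varphi+\arg a)}}{|a|}
$$
uniformly in $\varphi$. This proves the decay rates. It also proves
the linear independence, since $\cos(n\varphi+\arg a)$ and
$\sin(n\varphi+\arg a)$ are independent. Finally, $\psi\in L_2(\R^2)$
because $n\ge2$, and $\Delta\psi=u\psi\in L_2(\R^2)$ because $u$ is
bounded. The lemma is proved.

{\sc Example 1.} The potential and the eigenfunctions in
\cite[formulas (1), (2)]{TT1} are
\begin{equation}
\label{pot}
u=-\frac{5120(1+8x+2y+17x^2+17y^2)}{Q^2},
\end{equation}
\begin{equation}
\label{eig}
\psi_1=\frac{x+2x^2+xy-2y^2}{Q},\qquad
\psi_2=\frac{2x+2y+3x^2+10xy-3y^2}{Q},
\end{equation}
where
$$
Q=160+4x^2+4y^2+16x^3+4x^2y+16xy^2+4y^3+17(x^2+y^2)^2 .
$$

\begin{theorem}[Taimanov--Tsarev]
Formulas (\ref{pot}) and (\ref{eig}) define smooth rational functions
on $\R^2$, with $u$ decaying as $1/r^6$ and $\psi_1,\psi_2$ decaying
as $1/r^2$.

The kernel of $L=-\Delta+u$ in $L_2(\R^2)$ contains $\psi_1$ and
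$\psi_2$, and their span is two-dimensional.
\end{theorem}

{\sc Proof.} Take
$$
P=2z+(4-i)z^2,\qquad C=160.
$$
For real $t$ we have $|t+(4-i)z|^2=t^2+2t(4x+y)+17r^2$. The cases
$t=2$ and $t=1$ give
$$
|P|^2=r^2(4+16x+4y+17r^2),\qquad |P'|^2=4(1+8x+2y+17r^2).
$$
Hence $W=Q$ and, since $8\cdot160\cdot4=5120$, the potential in
(\ref{family}) is (\ref{pot}). Moreover,
$$
\re P=2x+4x^2+2xy-4y^2,\qquad \im P=2y-x^2+8xy+y^2,
$$
so $\psi_1=\frac12\re\psi$ and $\psi_2=\re\psi+\im\psi$. By Lemma~1
with $n=2$, the potential is as claimed, and $\psi_1,\psi_2$ are
smooth, rational and independent elements of the $L_2$-kernel. Both
decay as $1/r^2$, since their numerators have degree two and
$Q\sim17r^4$. The theorem is proved.

{\sc Example 2.} The choice $P=10z+(2+3i)z^2+20(i-1)z^3$, $C=40000$
gives the second example of \cite{TT1}, whose formulas are written out
in \cite{TT2}. The eigenfunctions listed there are $-\re\psi$ and
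$-\re\psi-\im\psi$. The decay rates $1/r^8$ and $1/r^3$ are those of
Lemma~1 for $n=3$.

{\sc Faster decay.} Taimanov and Tsarev conjectured in \cite{TT1} that,
for any $N>0$, their scheme applied to suitable harmonic polynomials
$\omega_1,\omega_2$ yields a potential and two eigenfunctions decaying
faster than $1/r^N$. Lemma~1 with $n>N$ gives this decay, so it remains
to check that their scheme produces (\ref{family}). The scheme consists
in solving
$$
F_x=\omega_2(\omega_1)_y-\omega_1(\omega_2)_y,\qquad
F_y=\omega_1(\omega_2)_x-\omega_2(\omega_1)_x
$$
for $F$, which is $\omega_1\theta_1$ in the notation of \cite{TT1}. It
returns the potential $-2\Delta\log|F|$ and the solutions $\omega_1/F$
and $-\omega_2/F$. For $\omega_1=\re P$ and $\omega_2=\im P$, the
Cauchy--Riemann equations show that we may take $F=-W/2$. The two
solutions are then $-2\re\psi$ and $2\im\psi$, and by (\ref{key}) the
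potential is
$$
-2\Delta\log W=-8\,\partial\bigl(\overline{P'}\psi\bigr)
=-\frac{8C|P'|^2}{W^2}=u .
$$
This proves the conjecture.

\end{document}
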